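\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem*{note*}{Note}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\title{Sheaves of Demushkin groups as absolute Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a free product of infinitely many absolute Galois groups is an absolute Galois group. Our main result concerns second countable sheaves of Demushkin groups of rank $\aleph_0$ on which the invariant $q$ takes finitely many values, all different from $2$. The free product of such a sheaf is an absolute Galois group exactly when every fibre is one and the dualizing characters vary continuously. This answers a question of Bar-On for these sheaves, and in positive characteristic the finiteness assumption cannot be dropped. We also give a factor by factor criterion for restricted free products of arbitrary profinite groups, which settles her question on uncountable families.
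\end{abstract}

\tableofcontents

\section*{Introduction}

Call a profinite group \emph{realisable} if it is isomorphic to the absolute Galois group $\Gal(K)$ of some field $K$. Jarden asked in \cite{Jar96} whether a free product of finitely many realisable groups is realisable. This was proved by Mel'nikov \cite{Mel99} for groups of countable rank, and in general by Ershov \cite{Ers97}, by Haran, Jarden and Koenigsmann \cite{HJK00}, and by Koenigsmann \cite{Koe02}, who also traces it to work of Pop.

With infinitely many factors one has to specify how the factors accumulate. This is done by a \emph{sheaf} $\cG$ of profinite groups over a profinite space, which has a free product $\coprod\cG$. The simplest case is the \emph{restricted} free product, in which the factors converge to $1$. Mel'nikov showed that Jarden's question now has a negative answer; further examples of both kinds are due to Jarden \cite{Jar25}. Mel'nikov also showed that $\coprod\cG$ is realisable if and only if $\cG$ maps to one absolute Galois group, injectively on every fibre. Haran \cite{Har25} and Bar-On \cite{BO26} removed the countability assumptions from this criterion. What the criterion leaves open is how to tell, from the sheaf, whether such a map exists.

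A natural test class is formed by the Demushkin pro-$p$ groups of rank $\aleph_0$, which include the Sylow $p$-subgroups of the absolute Galois groups of $p$-adic fields. Labute \cite{Lab66} attached to such a group invariants $q$ and $s$, and a character $\theta$ describing the action on its dualizing module. Min\'a\v{c} and Ware \cite{MW91,MW92} proved that for $q\neq2$ the group is realisable if and only if $s=0$. The closest result to ours is due to Bar-On \cite{BO24}: a restricted free product of countably many realisable groups of this kind is realisable if and only if $\log_pq\to\infty$, where $\log_p0=\infty$. She asked whether this holds for uncountable families, and what happens for a general sheaf of such groups. Our main result addresses the latter question.

\begin{theorem*}[\ref{main}]
Let $\cG$ be a second countable sheaf of Demushkin pro-$p$ groups of rank $\aleph_0$, on which $q$ takes finitely many values, none equal to $2$. Then $\coprod\cG$ is realisable if and only if every fibre has $s=0$ and $\theta$ is continuous on $\cG$.
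\end{theorem*}

The full statement also covers free pro-$p$ products, maximal pro-$p$ Galois groups, and a prescribed characteristic. No local triviality is assumed. For instance, \emph{every} second countable sheaf whose fibres have $q=s=0$ has a realisable free product. For restricted products we can treat arbitrary factors.

\begin{theorem*}[\ref{restricted}]
The restricted free product of any family $(G_i)_{i\in I}$ of profinite groups is realisable in characteristic $\ell$ if and only if there are fields $K_i$ of characteristic $\ell$ with $\Gal(K_i)\cong G_i$, such that each polynomial over the prime field splits in all but finitely many $K_i$.
\end{theorem*}

Together these give a positive answer to the question on uncountable families (Theorem~\ref{uncountable}). Our answer for general sheaves is not complete. We do not treat general sheaves that are not second countable or have fibres with $q=2$. When $q$ takes infinitely many values, we show that the criterion fails in positive characteristic, but we do not know whether it holds in characteristic zero. A third question in \cite{BO24}, on finitely generated factors, is not addressed.

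\subsection*{Outline of results and methodology}

Section~\ref{s1} recalls what we need about sheaves and Demushkin groups.

\subsubsection*{Lifting an action of a single group}
Instead of building a field and then computing its Galois group, we let the given group act on larger and larger fields, until the action is faithful and the field is separably closed. Section~\ref{s2} isolates a cohomological condition, admissibility, that every intermediate action has to satisfy. Section~\ref{s3} shows that an admissible action lifts to an admissible action along a central extension of degree $p$.

\subsubsection*{Extending the construction to sheaves}
In Section~\ref{s4} we show that admissibility at one fibre spreads to the nearby fibres. Lifts chosen fibre by fibre can therefore be glued, and the main theorem follows. Section~\ref{s5} records the case of a single fibre.

\subsubsection*{Treating restricted products}
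Section~\ref{s6} uses generalised power series to move all the factors into a single absolute Galois group.

\subsubsection*{Two non examples}
Section~\ref{s7} shows that the finiteness assumption on $q$ is needed in positive characteristic. It also shows that Theorem~\ref{restricted} has no direct analogue for sheaves. There is a sheaf over a convergent sequence, each of whose fibres is realised by a field containing an algebraically closed field, and whose free product is not realisable at all.

\section{Preliminary constructions}\label{s1}

Throughout, $p$ is a prime, homomorphisms of profinite groups are continuous, and subgroups are closed. We write $\Gal(K)(p)$ for the maximal pro-$p$ quotient of $\Gal(K)$.

\subsection*{Sheaves and their free products}

\begin{definition}
A sheaf of profinite groups is a continuous surjection $\pi:\cG\to T$ of profinite spaces, with a group structure on each fibre $G_t$, such that $(g,h)\mapsto gh^{-1}$ is continuous on $\cG\times_T\cG$. A morphism from $\cG$ to a profinite group is a continuous map which is a homomorphism on each fibre.
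\end{definition}

The free product $\coprod\cG$ is the target of the universal morphism to a profinite group. For a sheaf of pro-$p$ groups, the free pro-$p$ product $\coprod^p\cG$ is defined in the same way among pro-$p$ groups. The universal morphisms are injective on fibres \cite[Proposition 5.1.6]{Rib17}. The restricted free product of $(G_i)_{i\in I}$ is the free product over $I\cup\{\infty\}$, the one point compactification, with trivial fibre at $\infty$. A morphism from this sheaf is a family of homomorphisms for which every open subgroup of the target contains almost all the images.

We use the following two results. The first is Mel'nikov's criterion, in the form of \cite{Har25} and \cite[Theorem 2]{BO26}. The second is the main theorem of \cite{BO26}.

\begin{theorem}\label{melnikov}
Let $\ell$ be $0$ or a prime.
\begin{enumerate}
\item $\coprod\cG$ is realisable in characteristic $\ell$ if and only if there are a field $F$ of characteristic $\ell$ and a morphism $\cG\to\Gal(F)$ which is injective on every fibre.
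\item For a sheaf of pro-$p$ groups, $\coprod\cG$ is realisable in characteristic $\ell$ if and only if $\coprod^p\cG$ is.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{spread}
Let $x\in T$.
\begin{enumerate}
\item Let $Y$ be a compact space over $T$. Two locally constant functions on $Y$ which agree over $x$ agree over a neighbourhood of $x$.
\item A homomorphism from $G_x$ to a finite group extends to a morphism over a clopen neighbourhood of $x$.
\item Let $\psi:\cG\to H$ be a morphism, $M$ a discrete $H$-module, and $\alpha\in H^2(H,M)$. If $\psi^*\alpha$ vanishes on $G_x$, then it vanishes on $G_y$ for all $y$ near $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the set where the functions differ is compact, and its image in $T$ misses $x$. For (2), extend the homomorphism to a locally constant function on $\cG$, and apply (1) to the identity $f(gh)=f(g)f(h)$ on $\cG\times_T\cG$. For (3), write the pulled back cocycle on $G_x$ as the coboundary of a locally constant function $G_x\to M$. Extend this function to $\cG$, and apply (1) in the same way.
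\end{proof}

\subsection*{Demushkin groups}

A pro-$p$ group $G$ is a \emph{Demushkin group} if $H^2(G,\F_p)$ has dimension one and the cup product on $H^1(G,\F_p)$ is nondegenerate. From now on all Demushkin groups have rank $\aleph_0$, which means that $H^1(G,\F_p)$ has countably infinite dimension. We use the following facts from \cite{Lab66,MW91,MW92}; they are also summarised in \cite{BO24}.

\begin{itemize}
\item[(D1)] $G$ has cohomological dimension $2$. Its dualizing module is, as a group, either finite cyclic or $\Q_p/\Z_p$. In the second case one writes $s(G)=0$, and $G$ acts on this module by a character $\theta_G:G\to\Z_p^\times$.
\item[(D2)] The invariant $q(G)$ is $0$ or a power of $p$. If $s(G)=0$ and $q(G)\ne2$, then $\theta_G(G)=1+q(G)\Z_p$. If $s(G)=0$ and $q(G)=2$, then $\theta_G(G)\not\subseteq1+4\Z_2$. Every value of $q$ different from $2$ occurs with $s=0$.
\item[(D3)] If $G\cong\Gal(K)(p)$, where $K$ contains a primitive $p$-th root of unity, then $s(G)=0$ and $\theta_G$ is the cyclotomic character.
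\end{itemize}

Note that a field with absolute Galois group $G$ has characteristic different from $p$, because $H^2(G,\F_p)\neq0$. It contains the $p$-th roots of unity because $G$ is pro-$p$. So (D3) applies to it.

\begin{lemma}\label{duality}
Let $G$ be a Demushkin group with $s(G)=0$ and dualizing module $\Lambda$. Then $H^2(G,\Lambda)\cong\Q_p/\Z_p$, and $H^2(G,\Lambda[p^n])$ maps isomorphically onto its $p^n$-torsion subgroup. For every open subgroup $U$, the corestriction $H^2(U,\Lambda)\to H^2(G,\Lambda)$ is bijective.
\end{lemma}

\begin{proof}
For a finite module $M$, the dual of $H^2(U,M)$ is $\Hom_U(M,\Lambda)$, and corestriction is dual to the inclusion $\Hom_G(M,\Lambda)\subseteq\Hom_U(M,\Lambda)$ \cite[I.3.5]{Ser97}. For $M=\Lambda[p^n]$ both groups equal $\Z/p^n$, and the transition maps in $n$ are the reductions. Dualise and pass to the limit.
\end{proof}

\subsection*{The base field}

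Put $\Gamma_0=1+p\Z_p$ for $p$ odd, and $\Gamma_0=1+4\Z_2$ for $p=2$. For a prime $\ell\neq p$, let $\Gamma_\ell$ be the intersection of $\Gamma_0$ with the closed subgroup of $\Z_p^\times$ generated by $\ell$. This is an open subgroup of $\Gamma_0$.

In Sections~\ref{s2} to \ref{s5} we fix a characteristic $\ell\neq p$ and write $\Gamma=\Gamma_\ell$. The group $\Gamma\cong\Z_p$ is projective, and it lies in the image of the cyclotomic character of the prime field. Hence there is an algebraic extension $k$ of the prime field whose cyclotomic character is an isomorphism $\Gal(k)\cong\Gamma$. We identify these two groups, and we put $\Lambda=\mu_{p^\infty}\subseteq\bar k^\times$. Thus $\bar k=k(\Lambda)$, and $\Gamma$ acts trivially on $\mu_p$.

\section{Admissible actions}\label{s2}

Groups act on fields by automorphisms, with open stabilisers.

\begin{definition}
An action of a pro-$p$ group $G$ on a field $L\supseteq\bar k$ is admissible if the map $H^2(G,\Lambda)\to H^2(G,L^\times)$ is injective. Equivalently, the connecting map
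\[
\delta_G:H^1(G,L^\times/\Lambda)\longrightarrow H^2(G,\Lambda)
\]
is zero.
\end{definition}

If $L$ is separably closed, then $L^\times/\Lambda$ is uniquely $p$-divisible, so every action is admissible. The induced action on any stable subfield containing $\bar k$ is then admissible too. So the condition is forced on every step of our construction.

\begin{definition}
A pair $(G,\theta)$, with $\theta:G\to\Gamma$ a homomorphism, is suitable if either $G$ is a free pro-$p$ group, or $G$ is a Demushkin group with $s(G)=0$ and $\theta=\theta_G$. An action of $(G,\theta)$ on $L\supseteq\bar k$ is an action of $G$ which induces $\theta$ on $\bar k$.
\end{definition}

In the Demushkin case, $\Lambda$ is then the dualizing module. In the free case, every action is admissible.

\begin{lemma}\label{basic}
Let a suitable pair $(G,\theta)$ act on $L\supseteq \bar k$.
\begin{enumerate}
\item If the action is admissible, so is its restriction to any subgroup of $G$.
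\item Suppose that the action factors through an epimorphism $\psi:G\to H$. It is admissible if and only if $\psi^*:H^2(H,\Lambda)\to H^2(G,\Lambda)$ vanishes on
\[
\operatorname{im}\delta_H=\ker\bigl(H^2(H,\Lambda)\to H^2(H,L^\times)\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subgroups of free pro-$p$ groups are free, so let $G$ be a Demushkin group. For an open subgroup $U$ we have $\mathrm{cor}\circ\delta_U=\delta_G\circ\mathrm{cor}=0$. Hence $\delta_U=0$ by Lemma~\ref{duality}. For an arbitrary subgroup, take the direct limit over the open subgroups containing it.

(2) The group $L^\times/\Lambda$ has no $p$-torsion, and the pro-$p$ group $\ker\psi$ acts trivially on it. So $H^1(\ker\psi,L^\times/\Lambda)=0$, and inflation identifies $H^1(H,L^\times/\Lambda)$ with $H^1(G,L^\times/\Lambda)$. Therefore $\operatorname{im}\delta_G=\psi^*(\operatorname{im}\delta_H)$.
\end{proof}

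The first part of the next lemma uses an argument familiar from work on Noether's problem, for example \cite{Sal84}.

\begin{lemma}\label{easy}
Let $G$ act on $L'$, and let $L\supseteq\bar k$ be a stable subfield on which the action is admissible. The action on $L'$ is admissible in each of the following cases:
\begin{enumerate}
\item $L'=L(X_1,\dots,X_n)$, and $G$ permutes the indeterminates;
\item $L'/L$ is finite of degree prime to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that $H^2(G,L^\times)\to H^2(G,L'^\times)$ is injective. In case (1), $L'^\times/L^\times$ is the free abelian group on the nonzero principal prime ideals of $L[X_1,\dots,X_n]$. It is a permutation module, so its $H^1$ vanishes. In case (2), the norm is $G$-equivariant. Its composite with the inclusion induces multiplication by $[L':L]$ on the $p$-primary group $H^2(G,L^\times)$.
\end{proof}

\section{Lifting an action of a single group}\label{s3}

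\begin{definition}
A layer is a Galois extension $L/F$ of countable fields with pro-$p$ Galois group, such that $k\subseteq F$, $\bar k\subseteq L$, and $L/F\bar k$ is finite.
\end{definition}

For a layer, the restriction $\Gal(L/F)\to\Gamma$ has finite kernel. In particular every subgroup of $\Gal(L/F)$ is finitely generated.

\begin{proposition}\label{lift}
Let $L/F$ and $L'/F$ be layers with $L\subseteq L'$, such that $Z=\Gal(L'/L)$ has order $p$ and is central in $\Gal(L'/F)$. Let $(G,\theta)$ be suitable, and let $\psi:G\to\Gal(L/F)$ define an admissible action of $(G,\theta)$. Then $\psi$ lifts to a homomorphism $G\to\Gal(L'/F)$ defining an admissible action on $L'$.
\end{proposition}

\begin{note*}
The idea is to prescribe the image of the fundamental class first, and to find the lift afterwards. There is a topological analogue: finite quotients of surface groups of large genus are controlled by the image of the fundamental class \cite{Liv85,DT06}. The map $\gamma$ below is a twisted, dual form of Ganea's map for a central extension.
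\end{note*}

\begin{proof}
If $G$ is free, any lift will do. So let $G$ be a Demushkin group. Put $H=\psi(G)$, and let $H'\subseteq\Gal(L'/F)$ be its preimage. We have a central extension
\[
1\longrightarrow Z\longrightarrow H'\longrightarrow H\longrightarrow1.
\]

\medskip\noindent\textbf{Choosing the target.}
Let $j:H^2(H,\Lambda)\to H^2(H,L^\times)$ and $j':H^2(H',\Lambda)\to H^2(H',L'^\times)$ be the natural maps. By Hilbert's Theorem 90, inflation embeds $H^2(H,L^\times)$ in $H^2(H',L'^\times)$. So $j'\circ\mathrm{inf}$ has the same kernel as $j$, and $\psi^*$ vanishes on this kernel by Lemma~\ref{basic}(2). The group $H^2(G,\Lambda)$ is divisible. Hence there is a homomorphism $\lambda:H^2(H',L'^\times)\to H^2(G,\Lambda)$ with $\lambda\circ j'\circ\mathrm{inf}=\psi^*$. Put $z=\lambda\circ j'$. Then
\begin{equation}\label{target}
z\circ\mathrm{inf}=\psi^*,\qquad z(\ker j')=0.
\end{equation}
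By Lemma~\ref{basic}(2), it is enough to find a surjective lift $\psi':G\to H'$ with $\psi'^*=z$.

\medskip\noindent\textbf{Finding some lift.}
Identify $Z$ with $\mu_p$, and let $e\in H^2(H,\mu_p)$ be the class of the central extension. Its inflation to $H'$ is zero. By \eqref{target}, the image of $\psi^*e$ in $H^2(G,\Lambda)$ is zero. So $\psi^*e=0$ by Lemma~\ref{duality}, and a lift $\psi_0:G\to H'$ exists. Fix a generator $c$ of $Z$. The other lifts are the maps
\[
\psi_\chi(g)=\psi_0(g)\,c^{\chi(g)},\qquad\chi\in H^1(G,\F_p).
\]

\medskip\noindent\textbf{Comparing the lifts.}
Represent a class $\alpha\in H^2(H',\Lambda)$ by an extension $1\to\Lambda\to E\to H'\to1$. The group $Z$ is cyclic and acts trivially on the divisible group $\Lambda$. So its preimage in $E$ is abelian, and $c$ has a lift $\tilde c$ of order $p$. For $u\in E$ put
\[
\gamma_\alpha(u)=\tilde c\,u\,\tilde c^{-1}u^{-1}\in\Lambda.
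\]
The element $u\tilde c^{-1}u^{-1}=\tilde c^{-1}\gamma_\alpha(u)$ has order $p$, so $\gamma_\alpha(u)\in\mu_p$. Since $\mu_p$ is central in $E$, the map $\gamma_\alpha$ is a homomorphism and does not depend on the choice of $\tilde c$. It is trivial on $\Lambda$ and on $\tilde c$, so it is an element of $H^1(H,\mu_p)$. The construction respects Baer sums, and so gives a homomorphism
\[
\gamma:H^2(H',\Lambda)\longrightarrow H^1(H,\mu_p).
\]
If $\gamma_\alpha$ is trivial, then $\tilde c$ is central, and $E$ is the pullback of the extension $E/\langle\tilde c\rangle$ of $H$. Thus $\ker\gamma\subseteq\operatorname{im}(\mathrm{inf})$.

Choose a continuous map $\sigma:G\to E$ lying over $\psi_0$, and put $\sigma_\chi(g)=\sigma(g)\tilde c^{\,\chi(g)}$. Then
\[
\sigma_\chi(g)\sigma_\chi(h)\sigma_\chi(gh)^{-1}
=\gamma_\alpha(\psi(h))^{\chi(g)}\,\sigma(g)\sigma(h)\sigma(gh)^{-1}.
\]
In cohomology this reads
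\begin{equation}\label{change}
\psi_\chi^*\alpha=\psi_0^*\alpha+\chi\cup\psi^*\gamma_\alpha .
\end{equation}

\medskip\noindent\textbf{Correcting the lift.}
By \eqref{target}, the homomorphism $z-\psi_0^*$ vanishes on $\operatorname{im}(\mathrm{inf})$, hence on $\ker\gamma$. It therefore factors through the $\F_p$-vector space $\operatorname{im}\gamma$. Its values lie in the $p$-torsion of $H^2(G,\Lambda)$, which is $H^2(G,\mu_p)$.

The space $\operatorname{im}\gamma\subseteq H^1(H,\mu_p)$ is finite dimensional, and $\psi^*$ embeds it in $H^1(G,\mu_p)$. The cup product is nondegenerate and $H^1(G,\F_p)$ is infinite dimensional. Hence infinitely many $\chi$ satisfy
\[
z(\alpha)-\psi_0^*\alpha=\chi\cup\psi^*\gamma_\alpha\quad\text{for all }\alpha.
\]
For all of these, \eqref{change} gives $\psi_\chi^*=z$.

Finally, a lift which is not surjective is the composite of $\psi$ with a splitting of $H'\to H$. There are only finitely many splittings, since $\Hom(H,Z)$ is finite. So one of our lifts $\psi_\chi$ is surjective.
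\end{proof}

\section{Generalising to sheaves}\label{s4}

In the first two subsections, $\cG$ is a sheaf over $T$ and $\theta:\cG\to\Gamma$ is a morphism. We make the following assumption.
\begin{itemize}
\item[$(*)$] Every pair $(G_t,\theta|_{G_t})$ is suitable, and $q$ takes finitely many values on the Demushkin fibres.
\end{itemize}

\subsection{Admissibility is an open condition}

\begin{proposition}\label{open}
Let $L/F$ be a layer with group $Q$, and let $\psi:\cG\to Q$ be a morphism inducing $\theta$ on $\bar k$. The set of $t\in T$ for which $G_t$ acts admissibly on $L$ is open.
\end{proposition}

\begin{proof}
Let $N$ be the finite kernel of $Q\to\Gamma$. Let $\mathcal H$ be the set of groups $\psi(G_t)$, where $G_t$ runs over the Demushkin fibres.

We first show that $\mathcal H$ is finite. By $(*)$ and (D2), the images of its members in $\Gamma$ form a finite set of subgroups. A member with trivial image is contained in $N$. A member with nontrivial image $\Gamma'$ has index at most $|N|\,[\Gamma:\Gamma']$ in the finitely generated group $Q$. In both cases there are finitely many possibilities.

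Next, $H^2(H,\Lambda)$ is finite for each $H\in\mathcal H$. Indeed, $H$ has an open normal subgroup which is trivial or isomorphic to $\Z_p$, say of index $p^n$. Restriction and corestriction show that $p^n$ kills $H^2(H,\Lambda)$. So this group is a quotient of $H^2(H,\Lambda[p^n])$, which is finite by the Hochschild--Serre spectral sequence.

Now suppose that $G_x$ acts admissibly. Let $H\in\mathcal H$ and $\alpha\in\operatorname{im}\delta_H$. The closed subset $\psi^{-1}(H)$ of $\cG$ is a sheaf over $T$. Its fibre at $x$ is a subgroup of $G_x$, so it acts admissibly by Lemma~\ref{basic}(1). Hence $\psi^*\alpha$ vanishes on this fibre. By Lemma~\ref{spread}(3), it vanishes on $G_y\cap\psi^{-1}(H)$ for all $y$ near $x$.

There are finitely many pairs $(H,\alpha)$, so one neighbourhood of $x$ serves for all of them. Let $y$ lie in it. If $G_y$ is free there is nothing to prove. Otherwise take $H=\psi(G_y)$ and apply Lemma~\ref{basic}(2).
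\end{proof}

\subsection{Building the field}

\begin{definition}
A stage is a triple $(F,L,\psi)$, where $L/F$ is a layer and $\psi:\cG\to\Gal(L/F)$ is a morphism, which induces $\theta$ on $\bar k$ and makes every fibre act admissibly. A stage $(F',L',\psi')$ extends it if $F\subseteq F'$, $L\subseteq L'$, and $\psi'(g)|_L=\psi(g)$ for all $g\in\cG$.
\end{definition}

For example, $(k,\bar k,\theta)$ is a stage.

\begin{lemma}\label{faithful}
Let $\omega:\cG\to A$ be a morphism to a finite $p$-group. Every stage has an extension $(F',L',\psi')$ such that $\psi'(g)=1$ implies $\omega(g)=1$.
\end{lemma}

\begin{proof}
Let $(F,L,\psi)$ be the stage, and put $L'=L(X_a:a\in A)$. The group $\Gal(L/F)\times A$ acts on $L'$, the first factor on the coefficients and the second by translating the indices. The action is faithful and has open stabilisers. So $L'$ is Galois over the fixed field $F'$, with this group. Take $\psi'=(\psi,\omega)$, and apply Lemma~\ref{easy}(1).
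\end{proof}

\begin{lemma}\label{algebraic}
Let $(F,L,\psi)$ be a stage, and let $f$ be a separable polynomial over $L$. There is an extension $(F',L',\psi')$ such that $f$ splits in $L'$.
\end{lemma}

\begin{proof}
Choose a finite extension $L'/L$ which splits $f$ and is Galois over $F$. Let $P$ be a Sylow $p$-subgroup of $\Gal(L'/F)$, with fixed field $F'$. It maps onto the pro-$p$ group $\Gal(L/F)$. Let $L_0$ be the fixed field of $P\cap\Gal(L'/L)$. Then $[L_0:L]$ is prime to $p$, and restriction identifies $\Gal(L_0/F')$ with $\Gal(L/F)$. By Lemma~\ref{easy}(2), $(F',L_0,\psi)$ is a stage extending the given one.

The finite normal subgroup $\Gal(L'/L_0)$ of $P$ has a filtration by normal subgroups of $P$ whose successive quotients are central of order $p$. By induction, we may therefore assume that $L/F$ and $L'/F$ are as in Proposition~\ref{lift}. Write $Q$ and $Q'$ for their groups. We must lift $\psi$ to $Q'$ so that all the fibres act admissibly.

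Choose an open normal subgroup $V$ of $Q'$ with $V\cap Z=1$. Then
\[
Q'=Q\times_{Q'/VZ}Q'/V.
\]
Let $x\in T$, and let $\psi'_x:G_x\to Q'$ be an admissible lift given by Proposition~\ref{lift}. By Lemma~\ref{spread}(2), its reduction modulo $V$ extends to a morphism $\eta:\pi^{-1}(W)\to Q'/V$, for some clopen neighbourhood $W$ of $x$. After shrinking $W$, the maps $\eta$ and $\psi$ agree in $Q'/VZ$, by Lemma~\ref{spread}(1). So $(\psi,\eta)$ is a lift of $\psi$ over $W$ which equals $\psi'_x$ at $x$. By Proposition~\ref{open}, we can shrink $W$ further so that every fibre over $W$ acts admissibly.

Finitely many such sets $W$ cover $T$. Make them disjoint, and glue the corresponding lifts.
\end{proof}

\begin{theorem}\label{construction}
Assume $(*)$, and assume that $\cG$ is second countable. Then there are a field $F\supseteq k$ and a morphism $\varphi:\cG\to\Gal(F)$ which is injective on every fibre and induces $\theta$ on $\bar k$.
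\end{theorem}

\begin{proof}
The space $\cG$ has countably many clopen subsets. So, up to isomorphism of the target, there are countably many morphisms from $\cG$ to finite $p$-groups. They separate the points of each fibre: extend a finite quotient of a fibre by Lemma~\ref{spread}(2), and use the trivial morphism outside the resulting clopen set.

Starting from $(k,\bar k,\theta)$, we build a chain of stages $(F_n,L_n,\psi_n)$ by applying Lemmas~\ref{faithful} and \ref{algebraic} alternately. The fields are countable. So we can arrange that each of the above morphisms, and each separable polynomial over each $L_n$, is treated at some step.

Put $F=\bigcup F_n$ and $L=\bigcup L_n$. The field $L$ is separably closed, and it is separable algebraic over $F$. For $g\in\cG$, the automorphisms $\psi_n(g)$ fit together to an element $\varphi(g)$ of $\Gal(L/F)=\Gal(F)$. For $a\in L_n$, the function $g\mapsto\varphi(g)a=\psi_n(g)a$ is locally constant. Hence $\varphi$ is a morphism. It is injective on fibres by our use of Lemma~\ref{faithful}.
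\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\cG$ be a second countable sheaf of Demushkin pro-$p$ groups of rank $\aleph_0$, on which $q$ takes finitely many values, none equal to $2$. Let $\ell\neq p$ be $0$ or a prime. The following are equivalent:
\begin{enumerate}
\item $\coprod\cG$ is realisable in characteristic $\ell$;
\item $\coprod^p\cG$ is realisable in characteristic $\ell$;
\item $\coprod^p\cG\cong\Gal(F)(p)$ for a field $F$ of characteristic $\ell$ containing $\mu_p$;
\item $s(G_t)=0$ for all $t$, and the characters $\theta_{G_t}$ form a continuous map $\cG\to\Gamma_\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{melnikov}(2) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is clear.

Assume (3). Each $G_t$ is the maximal pro-$p$ Galois group of its fixed field in the maximal $p$-extension of $F$. By (D3), $s(G_t)=0$ and $\theta_{G_t}$ is the restriction of the cyclotomic character of $F$. So these characters form a continuous map on $\cG$. Its values lie in $\Gamma_0$ by (D2). If $\ell>0$, they also lie in the closed subgroup generated by $\ell$. This is (4).

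Finally, (4)$\Rightarrow$(1) follows from Theorems~\ref{construction} and \ref{melnikov}(1).
\end{proof}

\begin{note*}
For $\ell=0$, the condition on the values of $\theta$ is automatic by (D2). Moreover, the argument for (3)$\Rightarrow$(4) shows that realisability in any characteristic forces $s=0$ and the continuity of $\theta$. This gives the statement in the introduction.
\end{note*}

\section{Application: another proof of the result of Min\'a\v{c} and Ware}\label{s5}

When $T$ is a point, we recover the realisation theorem of \cite{MW91} for $q\neq2$. We record it together with the information on the field of constants that we need later.

\begin{proposition}\label{point}
Let $(G,\theta)$ be a suitable pair, with $G$ second countable. Then $G\cong\Gal(K)$ for a perfect field $K$ which contains the fixed field of $\theta(G)$ in $\bar k$. In particular, $K\supseteq\bar k$ if $\theta$ is trivial.
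\end{proposition}

\begin{proof}
Take the perfect closure of the fixed field of $\varphi(G)$ in Theorem~\ref{construction}.
\end{proof}

\section{Restricted free products}\label{s6}

We use the field $K((\Delta))$ of generalised power series $\sum a_d\,\xi^d$, with exponents in an ordered abelian group $\Delta$. This field is maximal, hence henselian and defectless. Suppose that $K$ is perfect and $\Delta$ is divisible. Then the finite extensions of $K((\Delta))$ are the fields $K'((\Delta))$ with $K'/K$ finite. In particular $\Gal(K((\Delta)))\cong\Gal(K)$.

\begin{theorem}\label{restricted}
Let $(G_i)_{i\in I}$ be any family of profinite groups, and let $k_0$ be the prime field of characteristic $\ell$. The restricted free product of the $G_i$ is realisable in characteristic $\ell$ if and only if there are fields $K_i\supseteq k_0$ with $\Gal(K_i)\cong G_i$, such that each polynomial over $k_0$ splits in all but finitely many $K_i$.
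\end{theorem}

\begin{proof}
If the product is $\Gal(F)$, let $K_i$ be the fixed field of $G_i$. The subgroups $G_i$ converge to $1$, so almost all of them fix the roots of a given polynomial.

Conversely, let the $K_i$ be given. We may assume that they are perfect. Choose a transcendence basis $X_i$ of $K_i/k_0$. Let $X$ be the disjoint union of the $X_i$, and put $F=k_0(X)$. Let $\Delta$ be the $\Q$-vector space with basis $(e_x)_{x\in X}$, with some group ordering. For each $i$, define an embedding
\[
\iota_i:F\longrightarrow K_i((\Delta)),\qquad
\iota_i(x)=\begin{cases}x&\text{if }x\in X_i,\\ \xi^{e_x}&\text{if }x\notin X_i.\end{cases}
\]
Extend it to algebraic closures. Restriction gives a homomorphism
\[
\varphi_i:G_i\cong\Gal(K_i((\Delta)))\longrightarrow\Gal(F).
\]
It is injective, because $\iota_i(\bar F)$ contains the algebraic closure of $k_0(X_i)$, which is $\bar K_i$.

It remains to show that the $\varphi_i$ converge to $1$. Let $M/F$ be the splitting field of a separable polynomial $f$. The coefficients of $f$ involve variables from $X_j$ only for $j$ in a finite set $J$. For $i\notin J$, the polynomial $\iota_i(f)$ has coefficients in $k_0((\Delta))$ and does not depend on $i$. It splits in $k'((\Delta))$ for some finite Galois extension $k'/k_0$. Almost all $K_i$ contain $k'$, and for those with $i\notin J$ the group $\varphi_i(G_i)$ fixes $M$. Theorem~\ref{melnikov}(1) now applies.
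\end{proof}

We can now remove the countability assumption from the theorem of \cite{BO24}.

\begin{theorem}\label{uncountable}
Let $(G_i)_{i\in I}$ be a family, of any cardinality, of Demushkin pro-$p$ groups of rank $\aleph_0$, each realisable in characteristic $\ell$. Their restricted free product, profinite or pro-$p$, is realisable in characteristic $\ell$ if and only if for each $n\geq1$ only finitely many $i$ satisfy $q(G_i)=p^n$.
\end{theorem}

\begin{proof}
By Theorem~\ref{melnikov}(2) it suffices to treat the profinite product. By (D2) and (D3), a field realising $G_i$ with $q(G_i)=p^n$ does not contain $\mu_{p^{n+1}}$. So the condition is necessary by Theorem~\ref{restricted}.

If the condition holds, then $\theta_{G_i}(G_i)\subseteq\Gamma_\ell$ for almost all $i$. For these $i$, choose $K_i$ by Proposition~\ref{point}. For the remaining $i$, choose any realisation. For each $n$, almost all $K_i$ contain $k(\mu_{p^n})$. The union of the fields $k(\mu_{p^n})$ is algebraically closed, so Theorem~\ref{restricted} applies.
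\end{proof}

\section{Two non examples}\label{s7}

\subsection{A sheaf over a convergent sequence}

Let $D$ be a Demushkin group with $q=s=0$. Choose open normal subgroups $N_1\supseteq N_2\supseteq\cdots$ with trivial intersection. Choose elements $g_n\in D$ such that each coset of each $N_m$ contains $g_n$ for infinitely many $n$.

Suppose that we are given second countable pro-$p$ groups $G_n$ and homomorphisms $f_n:G_n\to\Z/e_n$. Here $e_n>1$ is a power of $p$ which is divisible by the exponent of $D/N_n$. Define
\[
u_n:G_n\longrightarrow D/N_n,\qquad u_n(h)=g_n^{f_n(h)}N_n.
\]
Let $T=\{1,2,\dots,\infty\}$. Let $\cG_m$ be the sheaf over $T$ which has fibre $G_n$ at each $n<m$, and which is constant with fibre $D/N_m$ over $\{m,\dots,\infty\}$. Map $\cG_{m+1}$ to $\cG_m$ by the identity over $n<m$, by $u_m$ over $m$, and by the quotient map elsewhere. The inverse limit $\cG$ is a second countable sheaf, with fibres $G_n$ and $G_\infty=D$.

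Call a vector in $\F_p^3$ \emph{inertial} if it is a multiple of one of
\[
(1,0,0),\qquad(0,1,0),\qquad(0,0,1),\qquad(1,1,1).
\]

\begin{lemma}\label{vector}
Let $\varphi:\cG\to\Gal(F)$ be a morphism which is injective on fibres, and let $K_n$ be the fixed field of $\varphi(G_n)$, for $n\in T$. Then there are an index $n<\infty$, a primitive $p$-th root of unity $\zeta\in K_n$, an element $a\in K_n$, and a non-inertial vector $w\in\F_p^3$, with the following property. The $p$-th roots $\beta_1,\beta_2,\beta_3$ of $a$, $a-1$, $a-\zeta$ satisfy
\[
\varphi(h)\beta_j=\zeta^{\,w_jf_n(h)}\beta_j\qquad(h\in G_n,\ j=1,2,3).
\]
Moreover $a\notin\{0,1,\zeta\}$, and in positive characteristic $a$ is transcendental over the prime field.
\end{lemma}

\begin{proof}
Put $K=K_\infty$. By (D2) and (D3), $K$ contains $\mu_{p^\infty}$. In particular $-1$ and $\zeta$ are $p$-th powers in $K$. The vector space $B=K^\times/K^{\times p}$ is infinite dimensional.

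Suppose that $a$ and $1-a$ were linearly dependent in $B$ for every $a\neq0,1$. Then $K_2^M(K)/p$ would map onto the infinite dimensional space $\bigwedge^2B$. But by the Merkurjev--Suslin theorem \cite{MS82}, $K_2^M(K)/p\cong H^2(D,\F_p)$ has dimension one. So there is $a\in K$ such that $a$ and $a-1$ are independent in $B$. Every root of unity in $K$ is a $p$-th power, so $a$ is not a root of unity. This gives the last sentence of the lemma.

Define $\kappa:D\to\F_p^3$ by $\varphi(g)\beta_j=\zeta^{\kappa_j(g)}\beta_j$. Its image contains a plane. Any three of the four inertial lines are independent, so this plane contains at most two of them. Since a plane contains $p+1\geq3$ lines, some $w\in\kappa(D)$ is not inertial.

The map $\kappa$ factors through some $D/N_m$. Composing with the projection $\cG\to\cG_m$ extends it to a morphism $\tilde\kappa$ over $\{m,\dots,\infty\}$, with $\tilde\kappa(h)=f_n(h)\kappa(g_n)$ on $G_n$. The identities
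\[
\varphi(h)\zeta=\zeta,\qquad\varphi(h)\beta_j=\zeta^{\tilde\kappa_j(h)}\beta_j
\]
are equalities of locally constant functions, and they hold over $\infty$. By Lemma~\ref{spread}(1) they hold over all large $n$. For such $n$, both $\zeta$ and $a=\beta_1^p$ lie in $K_n$. Choose one with $\kappa(g_n)=w$.
\end{proof}

\subsection{Infinitely many values of $q$}

\begin{theorem}\label{sharp}
Let $\ell\neq p$ be a prime, and let $\mathcal Q$ be an infinite set of powers of $p$. There is a second countable sheaf of Demushkin groups of rank $\aleph_0$, with $q\in\mathcal Q\cup\{0\}$ on every fibre, which satisfies condition (4) of Theorem~\ref{main}, but whose free product is not realisable in any positive characteristic.
\end{theorem}

\begin{proof}
Choose an increasing sequence $e_n\in\mathcal Q$ as above, with $e_n>2$ and $1+e_n\Z_p\subseteq\Gamma_\ell$. Let $G_n$ be a Demushkin group with $s=0$ and $q=e_n$. The formula
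\[
\varepsilon_n(h)=(\theta_{G_n}(h)-1)/e_n\bmod p
\]
defines a nonzero class in $H^1(G_n,\F_p)$. Choose $\chi_n\in H^1(G_n,\F_p)$ with $\chi_n\cup\varepsilon_n\neq0$.

The group $G_n$ acts trivially on the $e_n$-torsion of its dualizing module. So by Lemma~\ref{duality} the map $H^2(G_n,\Z/(e_n/p))\to H^2(G_n,\Z/e_n)$ is injective. Hence $\chi_n$ lifts to a homomorphism $f_n:G_n\to\Z/e_n$. Form the sheaf $\cG$ from these data. Its character $\theta$ is trivial on $D$ and congruent to $1$ modulo $e_n$ on $G_n$. So $\theta$ is continuous, with values in $\Gamma_\ell$.

Suppose that $\coprod\cG\cong\Gal(F)$ with $F$ of positive characteristic, and apply Lemma~\ref{vector}. By (D3), $K_n$ contains a primitive $e_n$-th root of unity $\rho$, and the Kummer class of $\rho$ is a nonzero multiple of $\varepsilon_n$.

Let $\F$ be the finite field generated by $\rho$, and put $M=\F(a,\beta_1,\beta_2,\beta_3)$. This is a Kummer extension of the rational function field $\F(a)$, with group $\F_p^3$. It is ramified only at $a=0,1,\zeta,\infty$, and the inertia groups there are the four inertial lines. Let $E$ be the fixed field of $w$ in $M$. Since $w$ is not inertial, $M/E$ is an everywhere unramified cyclic extension of degree $p$.

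The constant $\rho$ is a unit at every place of the global field $E$, so it is a local norm from $M$ everywhere. By the Hasse norm theorem it is a global norm. Thus the cyclic algebra defined by $M/E$ and $\rho$ is split.

On the other hand, $G_n$ acts on $M$ by $h\mapsto\chi_n(h)w$. So $E\subseteq K_n$, and the class of this algebra in $\mathrm{Br}(K_n)[p]\cong H^2(G_n,\F_p)$ is a nonzero multiple of $\chi_n\cup\varepsilon_n$. This is a contradiction.
\end{proof}

\subsection{An obstruction which is not arithmetic}

We use the following theorem of Koenigsmann \cite[Theorem 1]{Koe03}; see also \cite[Section 5.4]{EP05}. Suppose that $\Gal(K)$ is a torsion-free pro-$p$ group which is not procyclic and has a nontrivial abelian normal subgroup. Then $K$ has a henselian valuation whose residue characteristic is not $p$ and whose value group is not $p$-divisible.

\begin{theorem}\label{nonarithmetic}
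There is a sheaf of pro-$p$ groups over a convergent sequence with the following two properties.
\begin{enumerate}
\item In every characteristic different from $p$, each fibre is the absolute Galois group of a field containing an algebraically closed field.
\item Its free product is not realisable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Phi$ be the free pro-$p$ group of rank two. Take $G_n=\Z_p\times\Phi$, and let $f_n$ be the first projection, reduced modulo $e_n$. By Proposition~\ref{point}, both $D$ and $\Phi$ are realised by perfect fields containing $\bar k$. If $K'$ is such a field for $\Phi$, then $K'((\Z_{(p)}))$ realises $\Z_p\times\Phi$. This proves (1).

Suppose that $\coprod\cG\cong\Gal(F)$, and apply Lemma~\ref{vector}. The field $K_n$ has a henselian valuation $v$ as in Koenigsmann's theorem. Its inertia group $I$ is a nontrivial abelian normal subgroup of $\Z_p\times\Phi$. Since $\Phi$ has no such subgroup, $I\subseteq\Z_p\times1$. If this inclusion were strict, the absolute Galois group $G_n/I$ of the residue field would be infinite and have a nontrivial finite central subgroup. This is excluded by Artin--Schreier theory. Hence $\tau=(1,1_\Phi)$ lies in $I$.

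An element of the inertia group fixes the $p$-th roots of units. So the Kummer character $K_n^\times\to\F_p$ defined by $\tau$ factors through $v$. Its values at $a$, $a-1$, $a-\zeta$ form the vector $w$. The differences of $0$, $1$ and $\zeta$ are units, because the residue characteristic is not $p$. Consequently the three values $v(a)$, $v(a-1)$, $v(a-\zeta)$ are all equal if $v(a)<0$, and at most one of them is nonzero otherwise. In either case $w$ is inertial, which is a contradiction.
\end{proof}

\begin{note*}
By Theorem~\ref{restricted}, the restricted free product of the same groups is realisable. So the obstruction in Theorem~\ref{nonarithmetic} comes entirely from the way the fibres accumulate.
\end{note*}

{\footnotesize
\begin{thebibliography}{MW92}

\bibitem[BO24]{BO24} T. Bar-On. Free product of Demushkin groups as absolute Galois group. arXiv:2408.13875, 2024.

\bibitem[BO26]{BO26} T. Bar-On. Infinite free pro-$p$ products as absolute Galois groups. arXiv:2610.01966, 2026.

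\bibitem[DT06]{DT06} N. Dunfield and W. Thurston. Finite covers of random 3-manifolds. \emph{Invent. Math.}, 166:457--521, 2006.

\bibitem[EP05]{EP05} A. J. Engler and A. Prestel. \emph{Valued Fields}. Springer, 2005.

\bibitem[Ers97]{Ers97} Yu. L. Ershov. Free products of absolute Galois groups. \emph{Doklady Math.}, 56, 1997.

\bibitem[Har25]{Har25} D. Haran. On free profinite products of infinitely many absolute Galois groups. \emph{J. Group Theory}, 28, 2025.

\bibitem[HJK00]{HJK00} D. Haran, M. Jarden, and J. Koenigsmann. Free products of absolute Galois groups. arXiv:math/0005311, 2000.

\bibitem[Jar96]{Jar96} M. Jarden. Infinite Galois theory. In \emph{Handbook of Algebra}, volume 1, pages 271--319. North-Holland, 1996.

\bibitem[Jar25]{Jar25} M. Jarden. Infinite free products of profinite groups as absolute Galois groups. 2025. Cited after \cite{BO26}.

\bibitem[Koe02]{Koe02} J. Koenigsmann. Relatively projective groups as absolute Galois groups. \emph{Israel J. Math.}, 127:93--129, 2002.

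\bibitem[Koe03]{Koe03} J. Koenigsmann. Encoding valuations in absolute Galois groups. In \emph{Valuation Theory and its Applications II}, Fields Inst. Commun. 33, pages 107--132. AMS, 2003.

\bibitem[Lab66]{Lab66} J. Labute. Demu\v{s}kin groups of rank $\aleph_0$. \emph{Bull. Soc. Math. France}, 94:211--244, 1966.

\bibitem[Liv85]{Liv85} C. Livingston. Stabilizing surface symmetries. \emph{Michigan Math. J.}, 32:249--255, 1985.

\bibitem[Mel99]{Mel99} O. V. Mel'nikov. On free products of absolute Galois groups. \emph{Siberian Math. J.}, 40:95--99, 1999.

\bibitem[MS82]{MS82} A. S. Merkurjev and A. A. Suslin. $K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism. \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 46:1011--1046, 1982.

\bibitem[MW91]{MW91} J. Min\'a\v{c} and R. Ware. Demu\v{s}kin groups of rank $\aleph_0$ as absolute Galois groups. \emph{Manuscripta Math.}, 73:411--421, 1991.

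\bibitem[MW92]{MW92} J. Min\'a\v{c} and R. Ware. Pro-$p$ Demu\v{s}kin groups of rank $\aleph_0$ as Galois groups of maximal $p$-extensions of global fields. \emph{Math. Ann.}, 292:337--353, 1992.

\bibitem[Rib17]{Rib17} L. Ribes. \emph{Profinite Graphs and Groups}. Springer, 2017.

\bibitem[Sal84]{Sal84} D. Saltman. Noether's problem over an algebraically closed field. \emph{Invent. Math.}, 77:71--84, 1984.

\bibitem[Ser97]{Ser97} J.-P. Serre. \emph{Galois Cohomology}. Springer, 1997.

\end{thebibliography}}
\end{document}
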